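\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ES}{\mathbb S}
\newcommand{\NB}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantization of the whole Zakharov-Shabat spectrum]{Bohr-Sommerfeld quantization of the whole spectrum for semiclassical Zakharov-Shabat systems on the circle}
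\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squared eigenvalues of the non-selfadjoint Zakharov-Shabat operator on the circle are matched one by one with Bohr-Sommerfeld levels, for every smooth real potential and with no assumption on the turning points. The error is $O(h/\log(1/h))$, with an additional factor $\log\log(1/h)$ at the origin, and it is $O(h^2)$ away from critical values. All three bounds are optimal. For potentials with simple zeros, a quantization condition at the origin is also derived.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth real valued function on $\ES^1=\R/2\pi\Z$ and let $h>0$ be small. We study the periodic solutions of
\begin{equation}\label{evp}
P(h)u=\lambda u,\qquad P(h)=\begin{pmatrix}-hD_x& iV(x)\\ iV(x)& hD_x\end{pmatrix},\quad D_x=-i\partial_x.
\end{equation}
This is the operator used by Zakharov and Shabat \cite{ZS} to integrate the focusing nonlinear Schr\"odinger equation. Its eigenvalues, repeated according to algebraic multiplicity, come in pairs $\pm\lambda_k$, $k\ge1$. We label them so that $\re\lambda_1^2\le\re\lambda_2^2\le\cdots$.

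Real values of the energy $E=\lambda^2$ correspond to the real and imaginary $\lambda$-axes. For $E\in\R$ the zeros of $V^2+E$ are the {\it turning points}, and the components of $\{x\in\ES^1:V(x)^2+E>0\}$ are the {\it wells}. A well $J$ has the action $I_J(E)=\int_J(V^2+E)^{1/2}dx$, and its Bohr-Sommerfeld rule is
\begin{equation}\label{BS}
I_J(E)\in\pi h(\Z+\tfrac12)\quad\text{if }J\ne\ES^1,\qquad I_J(E)\in2\pi h\Z\quad\text{if }J=\ES^1.
\end{equation}
For analytic $V$, Fujii\'e and Wittsten \cite{FW} showed that eigenvalues near an energy without real turning points satisfy the second rule up to $O(h^2)$. Near an energy with $2l$ turning points, all simple, they obtained the first rule, for some well, up to $O(h^{1+1/l})$. This leaves out the set $\mathcal C$ of critical values of $-V^2$, and in particular the origin whenever $V$ has a zero.

We shall treat all energies and all smooth potentials, so turning points may be flat and there may be infinitely many wells. The number of levels up to $E$ predicted by \eqref{BS} is
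\begin{equation*}
\NB(E)=\sum_Jn_J(E),\qquad n_J=\begin{cases}\lfloor I_J/\pi h+\frac12\rfloor,&J\ne\ES^1,\\ 1+2\lfloor I_J/2\pi h\rfloor,&J=\ES^1.\end{cases}
\end{equation*}
This function can jump in either direction when wells merge. We define the {\it Bohr-Sommerfeld levels} by
\begin{equation*}
E_k=\inf\{E:\NB(E)\ge k\},\qquad k\ge1.
\end{equation*}
At a fixed distance from $\mathcal C$ and for small $h$, these are exactly the solutions of \eqref{BS}, counted once for each well and twice if $J=\ES^1$ (Remark \ref{rem:levels}). Let $\mathcal C_+\subset\mathcal C$ be the set of values of $-V^2$ at its nondegenerate local maxima, and put
\begin{equation*}
L=\log\frac1h,\qquad \Lambda(E)=\log\bigg(2+\frac{h}{|E|+h/L}\bigg),\qquad \ep_h(E)=\frac hL\Lambda(E).
\end{equation*}
Thus $\ep_h(E)\asymp h/L$ for $|E|\ge h$, and $\max\ep_h\asymp h(\log L)/L$.

\begin{theorem}\label{thm:A}
There is an absolute constant $\delta>0$ with the following property. For every real $V\in C^\infty(\ES^1)$ there are $C,h_0>0$ such that, for $0<h<h_0$ and all $k\ge1$,
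\begin{equation}\label{main}
|\lambda_k^2-E_k|\le C\ep_h(E_k).
\end{equation}
Moreover, for $0<d\le1$,
\begin{align}
|\lambda_k^2-E_k|&\le Ch^{1+\delta/5}&&\text{if }\dist(E_k,\mathcal C_+)\ge h^{1-5\delta},\label{power}\\
|\lambda_k^2-E_k|&\le C_dh^2&&\text{if }\dist(E_k,\mathcal C)\ge d.\label{regular}
\end{align}
If $V^2$ is a Morse function, one can take $C_d=C/d$.
\end{theorem}

In the setting of \cite{FW}, estimate \eqref{regular} replaces $O(h^{1+1/l})$ by $O(h^2)$ and adds the converse, with multiplicities. The main point, however, is that \eqref{main} holds for every eigenvalue.

We next give a finer condition at the origin. By symmetry it suffices to consider $z=\lambda^2$ with $\im z\ge0$. Square roots are then taken in the closed first quadrant, and we write $I(z)=\int_{\ES^1}(V^2+z)^{1/2}dx$. With a simple zero $a$ of $V$ we associate $s=-iz/(2h|V'(a)|)$ and
\begin{equation}\label{G}
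\tau_a=\sgn V'(a)\,e^{-i\pi s},\quad\gamma_a=\frac{\sqrt{2\pi}\,s^{s-1/2}e^{-s}}{\Gamma(s)},\quad
G_a=\begin{pmatrix}(1-\tau_a^2)/\gamma_a&-\tau_a\\ \tau_a&\gamma_a\end{pmatrix},
\end{equation}
using principal branches, and limits at $z=0$. The Pauli matrices are denoted by $\sigma_1,\sigma_2,\sigma_3$.

\begin{theorem}\label{thm:B}
Suppose that $V$ has zeros $a_1<\dots<a_m$ in a period, $m\ge2$, all of them simple. Put $a_{m+1}=a_1+2\pi$ and $I_j(z)=\int_{a_j}^{a_{j+1}}(V^2+z)^{1/2}dx$. On the half disc $\im z\ge0$, $|z|\le h^{1-6\delta}$ there is a function $r(z,h)=O(h^{1/20})$, holomorphic in the interior, such that $\sqrt z$ is an eigenvalue of $P(h)$ exactly when
\begin{equation}\label{origin}
\tr\big(e^{i\sigma_3I_m/h}G_{a_m}\cdots e^{i\sigma_3I_1/h}G_{a_1}\big)+e^{-iI/h}r(z,h)=2.
\end{equation}
\end{theorem}

The last theorem shows that \eqref{main} and \eqref{regular} cannot be improved, even for trigonometric polynomials. Part (i) applies to $V=\frac12+\cos x$ and part (ii) to $V=2+\cos x$. We write $V_1=\min|V|$.

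\begin{theorem}\label{thm:C}
The following hold for small $h$, with $c,C>0$ depending on $V$.
\begin{itemize}
\item[(i)] Let $V$ be as in Theorem \ref{thm:B} and let $\cos(h^{-1}\int V\,dx)\le0$. Then $|\lambda_k^2-E_k|\ge c\,\ep_h(E_k)$ whenever $|E_k|\le ch$, and each subinterval of $[-ch,ch]$ of length $Ch/L$ contains a level $E_k$.
\item[(ii)] If $V_1>0$ and this minimum is attained at only one point and is nondegenerate, then $|\lambda_k^2-E_k|\ge ch/L$ for some $k$ with $|E_k+V_1^2|\le Ch/L$.
\item[(iii)] If $V$ is not constant, then $|\lambda_k^2-E_k|\ge ch^2$ whenever $1\le E_k\le2$.
\end{itemize}
\end{theorem}

The exponents in \eqref{power} and in Theorem \ref{thm:B} are not claimed to be sharp.

The closest earlier work is \cite{FW}. The periodic problem was later studied formally and numerically by Biondini and Oregero \cite{BO}, and Biondini, Oregero and Tovbis \cite{BOT} proved localization of the spectrum near the two axes without analyticity. On the line, quantization conditions for bell-shaped potentials, including estimates near the origin, are due to Fujii\'e and Kamvissis \cite{FK} and Hatzizisis and Kamvissis \cite{HK1}. Hirota and Wittsten \cite{HW} treated double bumps and found eigenvalues off the axes. Finitely many positive humps are considered in \cite{HK2}, under the hypothesis that the eigenvalues are imaginary. See \cite{FHK} for a survey.

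For selfadjoint operators, several wells at regular energies are discussed in \cite{Yafaev,VuNgoc}, and rules uniform down to the bottom of a well in \cite{DMY}. The scale $h/\log(1/h)$ at a nondegenerate barrier top is known from M\"arz \cite{Marz}, Bleher \cite{Bleher} and Colin de Verdi\`ere and Parisse \cite{CP}. In the quantization rules just cited, the turning points are simple or coalesce in a nondegenerate way.

We avoid such assumptions by a dichotomy. If the total action grows quickly near an energy, a rough Weyl law already locates the eigenvalues well enough. If it grows slowly, the relevant critical points must be quantitatively nondegenerate, and they can be analyzed. Away from the origin we then compare $P(h)$ with a selfadjoint Hill operator, and at the origin we compute transition matrices.

Several tools are borrowed. Zeros are counted by subharmonicity, in the spirit of \cite{Sj}. The map from a well to a harmonic oscillator is the one used by Olver \cite{Olver}. The model at a simple zero was solved by Zener \cite{Zener}, and products of such matrices occur for real parameters in \cite{WZ}. The identity \eqref{flux} is a weighted version of the argument, going back to Deift, Venakides and Zhou, which gives $\im\lambda^2=O(h)$; see \cite{BOT}.

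Section \ref{sec:prelim} contains the rough Weyl law and sets up the dichotomy. Energies away from the origin are treated in Section \ref{sec:away}. Section \ref{sec:near} treats the origin and finishes the proofs of Theorems \ref{thm:A} and \ref{thm:B}, and Theorem \ref{thm:C} is proved in Section \ref{sec:sharp}. The transition matrix at a simple zero is computed in Section \ref{sec:LZ}.

\section{Preliminaries}\label{sec:prelim}

We write $W=-V^2$, $Q=Q_E=V^2+E$, and $A(E)=\re I(E)=\sum_JI_J(E)$. The parameter $h$ is always small. Constants may depend on $V$ but not on $h$ or on the number of wells. The number $\delta$ is chosen so small that the finitely many inequalities between exponents used below hold. If $V\equiv0$ then $\lambda_k^2=E_k$, so we assume $V\not\equiv0$. Considering separately $|E|\ge2hL^{-3/4}$ and $|E|\le2hL^{-3/4}$, one finds that
\begin{equation}\label{slow}
\ep_h(E')\le2\ep_h(E)\quad\text{if }|E-E'|\le hL^{-3/4}.
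\end{equation}

\subsection{Reduction to Hill's equation}
With $w=(u_1+iu_2,-u_1+iu_2)$, equation \eqref{evp} becomes
\begin{equation}\label{system}
hD_xw=(V\sigma_3+\lambda\sigma_1)w.
\end{equation}
For $\lambda\ne0$ this is equivalent to $H_1w_1=\lambda^2w_1$ and $\lambda w_2=(hD_x-V)w_1$, where
\begin{equation*}
H_t=-h^2\partial_x^2+W+ithV',\qquad t\in\C.
\end{equation*}
Let $\Delta_t(z)$ be the trace of the monodromy matrix of $H_t\psi=z\psi$, and let $F_t=\Delta_t-2$. The zeros of the entire function $F_t$ are the periodic eigenvalues of $H_t$, with algebraic multiplicities. They lie within $|t|h\|V'\|_\infty$ of the spectrum of the selfadjoint operator $H_0$.

The monodromy matrix of \eqref{system} has trace $\Delta_1(\lambda^2)$, so the numbers $z_k=\lambda_k^2$ are the zeros of $F_1$. For real $\lambda$ this matrix lies in $SU(2)$, hence $F_1(\bar z)=\overline{F_1(z)}$. We set $N(E)=\#\{k:\re z_k\le E\}$, and let $N_0(E)$ be the number of eigenvalues $\le E$ of $H_0$.

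\subsection{WKB estimates}
Suppose that $\zeta'>0$ and that $\psi=\zeta'^{-1/2}\varphi\circ\zeta$ is compactly supported or periodic. With $\{\zeta,x\}$ denoting the Schwarzian derivative, integration by parts gives
\begin{equation}\label{Liouville}
\int\big(h^2|\psi'|^2-Q|\psi|^2\big)dx=\int\big(h^2|\varphi'|^2-Q\zeta'^{-2}|\varphi|^2\big)d\zeta+\frac{h^2}2\int\{\zeta,x\}|\psi|^2dx.
\end{equation}
On an interval where $Q>0$, the choice $\zeta'=\sqrt Q/h$ turns $H_0\psi=E\psi$ into $\varphi''+(1+e)\varphi=0$, where $\int|e|\,d\zeta\le\mathcal E$ and
\begin{equation}\label{LG}
\mathcal E=h\int\big(|Q''|Q^{-3/2}+Q'^2Q^{-5/2}\big)dx.
\end{equation}
The transition matrix for $(\varphi,\varphi')$ is therefore a rotation through $h^{-1}\int\sqrt Q\,dx$, up to $O(e^{\mathcal E}-1)$. By the Pr\"ufer transformation, the number of Dirichlet eigenvalues $\le E$ on the interval is
\begin{equation}\label{LGcount}
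\frac1{\pi h}\int\sqrt Q\,dx+O(1+\mathcal E).
\end{equation}

For the system \eqref{system}, put $\xi=(V^2+z)^{1/2}$ and $\Omega=-i\sigma_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $R=e^{\theta\Omega/2}$, where $\theta$ is a continuous function of $V$ with $\cos\theta=V/\xi$ and $\sin\theta=\lambda/\xi$. The substitution $w=R\tilde w$ gives
\begin{equation}\label{diag}
hD_x\tilde w=\big(\xi\sigma_3+\tfrac12h\theta'\sigma_2\big)\tilde w,\qquad\theta'=-\lambda V'/\xi^2.
\end{equation}

\begin{lemma}\label{lem:adiabatic}
Let $z$ be bounded, $\im z\ge0$, and $\rho=(V^2+|z|)^{1/2}$. Suppose that $|\xi|\ge c\rho$ and $\rho\ge\rho_0$ on an interval $[x_1,x_2]$ of length at most $2\pi$, and that $h\rho_0^{-2}$ is small. Then $R^{\pm1}$ are bounded there, and the transition matrix of \eqref{system} from $x_1$ to $x_2$ is
\begin{equation*}
R(x_2)\big(e^{i\Theta\sigma_3}+O(h\rho_0^{-2}e^{\im\Theta})\big)R(x_1)^{-1},\qquad\Theta=\frac1h\int_{x_1}^{x_2}\xi\,dx.
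\end{equation*}
\end{lemma}

\begin{proof}
The numbers $e^{\pm i\theta}=(V\pm i\lambda)/\xi$ are bounded. In \eqref{diag} put $\tilde w=(1+\beta\sigma_1)\hat w$ with $\beta=ih\theta'/4\xi=O(h\rho^{-2})$. This removes the term with $\sigma_2$ and gives
\begin{equation*}
\hat w'=\big(i\xi\sigma_3/h+O(|\beta'|+|\beta\theta'|)\big)\hat w,\qquad|\beta'|+|\beta\theta'|\le Ch(\rho^{-2}+V'^2\rho^{-3}).
\end{equation*}
The remainder has integral $O(h\rho_0^{-2})$, because
\begin{equation*}
\int_{\ES^1}V'^2(V^2+\rho_0^2)^{-3/2}dx=-\rho_0^{-2}\int_{\ES^1}V''V(V^2+\rho_0^2)^{-1/2}dx.
\end{equation*}
Since $\im\xi\ge0$, the claim follows from Gronwall's inequality.
\end{proof}

\subsection{Counting zeros}
Let $z_*=\min W-1$. For bounded $E\ge z_*$, consider the polygon from $z_*$ through $z_*+i$ and $E+i$ down to $E$. Lemma \ref{lem:adiabatic}, applied to a full period, gives
\begin{equation}\label{far}
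F_1(z)e^{iI(z)/h}=1+o(1)
\end{equation}
on the first two sides. If $|E|\le2h^{1-\delta}$, it also gives \eqref{far} on the third side down to the height $2h^{1-\delta}$, since $|\xi|\ge c\rho$ and $\im I\ge ch^{1-\delta}$ there. We let $g$ be the logarithm of $F_1e^{iI/h}$ which is real at $z_*$, continued along the polygon as long as no zero is met. We also write $u=\log|F_1e^{iI/h}|$.

\begin{lemma}\label{lem:count}
Let $E\in[z_*+\frac12,3]$ and $0<\ep\le r\le\frac18$. Assume that $u\le M$ when $|\re z-E|\le3r$ and $0\le\im z\le2r$. Assume also that, for $|E'-E|\le2r$, we have $F_1(E'+iy)\ne0$ for $y\ge r$ and $|g(E'+ir)|\le M$. Then
\begin{equation*}
\frac{A(E-\ep)}{\pi h}-\frac{CMr^2}{\ep^2}\le N(E)\le\frac{A(E+\ep)}{\pi h}+\frac{CMr^2}{\ep^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Apply the argument principle on $[z_*,E']+i[-1,1]$. Using the symmetry of $F_1$, and the Cauchy-Riemann equations on the segment from $E'$ to $E'+ir$, we obtain
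\begin{equation}\label{Littlewood}
\pi N(E')-\frac{A(E')}h=\frac d{dE'}\int_0^ru(E'+iy)\,dy-\im g(E'+ir)
\end{equation}
in the sense of distributions on $|E'-E|<2r$. The function $M-u$ is nonnegative and superharmonic in the rectangle of the statement. Its mean over the circle with center $E'+ir$ and radius $r$ is thus at most $2M$. Integrating over $|E'-E|\le2r$ gives $\int_{E-r}^{E+r}\int_0^r|u|\le CMr^2$. Now test \eqref{Littlewood} with $\chi\ge0$ such that $\int\chi=1$ and $|\chi'|\le C\ep^{-2}$, supported in $[E,E+\ep]$ or in $[E-\ep,E]$. The result follows since $N$ and $A$ are nondecreasing.
\end{proof}

\begin{lemma}\label{lem:var}
For real $f\in C^\infty(\ES^1)$ and $\kappa>0$ we have
\begin{equation*}
\int_{\ES^1}\frac{|f'|}{|f-b|+\eta}\,dx\le C_\kappa\eta^{-\kappa},\qquad b\in\C,\quad0<\eta<1.
\end{equation*}
\end{lemma}

\begin{proof}
We may take $b$ real. Divide the circle into $O(\eta^{-1/n})$ intervals of length at most $\eta^{1/n}$. On each of them a Taylor polynomial $p$ of degree $n$ satisfies $|f-p|+|f'-p'|\le C_n\eta$. Since $|p-b|$ has at most $2n$ monotone pieces, the interval contributes at most $C_n\log(2/\eta)$. Take $n>1/\kappa$.
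\end{proof}

\begin{proposition}\label{prop:rough}
For every $\kappa>0$ we have, uniformly for $E\in\R$,
\begin{equation}\label{rough0}
\NB(E)=\frac{A(E)}{\pi h}+O(h^{-\kappa}),\qquad N_0(E)=\frac{A(E)}{\pi h}+O(h^{-\kappa}).
\end{equation}
For $E\in[z_*+\frac12,3]$ and $0<\ep\le h$ we also have
\begin{equation}\label{rough1}
\frac{A(E-\ep)}{\pi h}-C\frac{h^{2-\kappa}}{\ep^2}\le N(E)\le\frac{A(E+\ep)}{\pi h}+C\frac{h^{2-\kappa}}{\ep^2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:var}, $\int|Q'|(|Q|+h^2)^{-1}dx=O(h^{-\kappa})$. So only $O(h^{-\kappa})$ wells have $\max Q\ge h^2$, while the others have total action $O(h)$. This proves the formula for $\NB$.

Similarly, only $O(h^{-\kappa})$ components of $\{Q>h^2\}$ have $\max Q\ge2h^2$. Dirichlet conditions at their endpoints and at one further point change $N_0(E)$ by $O(h^{-\kappa})$. Outside these components $Q\le2h^2$, so the contributions to the count and to $A/h$ are $O(1)$. On them, the Pr\"ufer angle defined by $\tan\vartheta=\sqrt Q\psi/h\psi'$ satisfies $\vartheta'=\sqrt Q/h+(Q'/4Q)\sin2\vartheta$. This proves the formula for $N_0$.

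Next let $z$ be bounded, $\im z\ge0$ and $|t|\le2$. Put $\xi_h=(V^2+z+ih^2)^{1/2}$. If $H_t\psi=z\psi$, then $\psi_\pm=\psi\pm\xi_h^{-1}hD_x\psi$ satisfy
\begin{equation*}
\psi_\pm'=\pm\frac{i\xi_h}h\psi_\pm+O\bigg(1+\frac{|V'|}{|\xi_h|}+\frac{|W'|}{|\xi_h|^2}\bigg)(|\psi_+|+|\psi_-|).
\end{equation*}
Here $|\xi_h|\ge h$, $|\xi_h-\xi|\le h$, and $|\xi_h|\ge\min_\pm|V\pm i(z+ih^2)^{1/2}|$. Gronwall's inequality and Lemma \ref{lem:var}, for $f=V$ and $f=W$, give
\begin{equation}\label{upper}
\log|F_t(z)e^{iI(z)/h}|\le Ch^{-\kappa}.
\end{equation}

Since $W-z_*\ge1$, the Liouville-Green approximation gives $F_0e^{iI/h}=1+O(h)$ at $z_*$. Let $g_0$ be the logarithm of $F_0e^{iI/h}$ which is real there. As $F_0$ has order $\frac12$, Hadamard's theorem and the Stieltjes representation of the square root yield
\begin{equation*}
g_0(z)=g_0(z_*)+\int_{\min W}^\infty\Big(N_0(E)-\frac{A(E)}{\pi h}\Big)\Big(\frac1{E-z_*}-\frac1{E-z}\Big)dE.
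\end{equation*}
Let $r=(1+3\|V'\|_\infty)h$. By \eqref{rough0}, $|g_0|\le CLh^{-\kappa}$ on our polygons down to the height $r$. There $F_t\ne0$ for $|t|\le2$, so $g_0$ extends to a logarithm $g_t$ of $F_te^{iI/h}$ which is holomorphic in $t$ and continuous in $z$. By \eqref{upper} and the Borel-Carath\'eodory inequality in $t$, we get $|g_1|\le CLh^{-\kappa}$. The same bound holds for $g$, because $g-g_1$ is constant and $g(z_*)=o(1)$. Since $\kappa$ is arbitrary, Lemma \ref{lem:count} gives \eqref{rough1}.
\end{proof}

\begin{remark}\label{rem:levels}
On an interval disjoint from $\mathcal C$ there are finitely many wells, and their actions are smooth and increasing. There $\NB$ is nondecreasing and jumps exactly at the solutions of \eqref{BS}. By \eqref{rough0}, $\NB(E')\le\NB(E)$ if $E'\le E-d$, with $d>0$ fixed and $h$ small. This justifies the description of the levels $E_k$ in the introduction.
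\end{remark}

\subsection{Dense and sparse windows}
A {\it window} is a pair $(E,\ep)$ with $E\in[z_*+\frac12,2]$ and $h^{1+\delta/5}\le\ep\le hL^{-3/4}$. We say that it is {\it matched} if
\begin{equation}\label{matched}
\NB(E)\le N(E+6\ep)\qquad\text{and}\qquad N(E)\le\max_{E'\le E+6\ep}\NB(E').
\end{equation}
We call it {\it dense} if $A(E+5\ep)-A(E+4\ep)\ge h^{1-3\delta/5}$, and {\it sparse} otherwise.

\begin{lemma}\label{lem:dense}
Every dense window is matched. In a sparse window we have $A(E+4\ep)-A(E)\le Ch^{1-3\delta/5}$ and
\begin{equation}\label{period}
\int_{\{Q_{E'}>0\}}(Q_{E'}+\ep)^{-1/2}dx\le Ch^{-4\delta/5},\qquad E\le E'\le E+4\ep.
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa=\delta/10$ the errors in Proposition \ref{prop:rough} are $O(h^{-\delta/2})=o(h^{-3\delta/5})$. In a dense window this gives $\NB(E)\le N(E+6\ep)$ and $N(E)\le\NB(E+5\ep)$. The other claims follow by integrating the inequalities
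\begin{equation*}
\sqrt q-\sqrt{(q-4\ep)_+}\le C\ep(q+\ep)^{-1/2}\le 2C\big(\sqrt{q+\ep}-\sqrt q\big),\qquad q=Q_{E+4\ep}(x)>0.\qedhere
\end{equation*}
\end{proof}

\section{Eigenvalues away from the origin}\label{sec:away}

\subsection{Comparison with the selfadjoint operator}
The perturbation $H_t-H_0$ has size $h$, but it can be removed to leading order by an explicit transformation that is regular at all turning points. Put $\mu(E)=(V_1^2+|E|)^{1/2}$.

\begin{proposition}\label{prop:compare}
If $|t|\le2$ and $z\in\spec H_t$, then
\begin{equation*}
\dist(z,\spec H_0)\le Ch^2\big(1+\mu(\re z)^{-2}\big).
\end{equation*}
Consequently, $N(E)=N_0(E)$ whenever $\dist(E,\spec H_0)>Ch^2(1+\mu(E)^{-2})$.
\end{proposition}

\begin{proof}
The second statement follows from the first, since no zero of $F_t$ then crosses the line $\re z=E$ for $0\le t\le1$.

To prove the first, let $E=\re z$, $\mu=\mu(E)$ and $\rho=(V^2+|E|)^{1/2}\ge\mu$. The distance, and hence $\im z$, is $O(h)$. So we may assume that $h/\mu^2$ is less than a small constant. We shall use functions $\alpha(v),\beta(v)$ on the range of $V$, chosen with the transport equations
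\begin{equation}\label{transport}
2\alpha_v+t\beta=0,\qquad2(v^2+E)\beta_v+2v\beta+t\alpha=0
\end{equation}
in mind. If $E\ge-V_1^2/2$, then $Q\asymp\rho^2$. Let $v_1$ be the value of $V$ of least modulus, and put
\begin{equation*}
\alpha=\cosh\frac{t\theta}2,\qquad\beta=-\frac{\sinh(t\theta/2)}{(v^2+E)^{1/2}},\qquad\theta=\int_{v_1}^v\frac{dv'}{(v'^2+E)^{1/2}}.
\end{equation*}
These solve \eqref{transport}, and $e^{|\theta|}\le C\rho/\mu$.

If $E<-V_1^2/2$, write $E=-b^2$, so that $b\asymp\mu$. Put $|v|=b\cosh\theta$ and
\begin{equation*}
\alpha=\cosh\frac{t\chi\theta}2,\qquad\beta=-\sgn(v)\frac{\sinh(t\chi\theta/2)}{b\sinh\theta}.
\end{equation*}
Here $\chi=\chi(v/b)$ is a fixed cutoff which vanishes near $v=0$ and equals $1$ for $|v|\ge b/2$. Both expressions are even in $\theta$, so they are smooth across $|v|=b$. They solve \eqref{transport} for $|v|\ge b/2$. In both cases, by scaling in the second,
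\begin{equation}\label{alphabeta}
\alpha^2-Q\beta^2=1,\qquad|\partial_v^j\alpha|+\rho|\partial_v^j\beta|\le C(\rho/\mu)\rho^{-j},\quad j\le2,
\end{equation}
at $v=V(x)$.

Let $\psi$ be an eigenfunction and $p=hD_x$. Then $p^2\psi=\tilde Q\psi$ with $\tilde Q=Q+i\im z-ithV'=Q+O(h)$. Define
\begin{equation*}
\varphi=\alpha(V)\psi+\beta(V)p\psi,\qquad[\psi]=|\psi|+|p\psi|/\rho.
\end{equation*}
With primes denoting $x$-derivatives, $p\varphi=(\beta\tilde Q-ih\alpha')\psi+(\alpha-ih\beta')p\psi$. By \eqref{alphabeta}, the matrix taking $(\psi,p\psi/\rho)$ to $(\varphi,p\varphi/\rho)$ has entries $O(\rho/\mu)$ and determinant $1+O(h/\mu^2)$. Hence $[\psi]\le C(\rho/\mu)[\varphi]$, and in particular $\varphi\not\equiv0$. A second differentiation gives
\begin{align*}
(H_0-z)\varphi={}&-ihV'\big((2Q\beta_v+2V\beta+t\alpha)\psi+(2\alpha_v+t\beta)p\psi\big)\\
&-h^2(\alpha''+t\beta V'')\psi-h^2\beta''p\psi-2ih\beta'(\tilde Q-Q)\psi.
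\end{align*}
The second line is bounded by $Ch^2(\rho/\mu)^2(\rho^{-2}+\rho^{-1})[\varphi]\le C\eta[\varphi]$, where $\eta=h^2(1+\mu^{-2})$.

The first line vanishes except in the second case, on the set $\{|V|\le b/2\}$, where it is $O(h[\psi])$. Let $\chi_1=\chi_1(V/b)$ equal $1$ on that set and be supported in $\{|V|\le3b/4\}$. On the support, $-Q\ge7b^2/16$ and $\rho\asymp\mu$. Taking the real part of $\langle(H_t-z)\psi,\chi_1^2\psi\rangle=0$, we find
\begin{equation*}
\|p(\chi_1\psi)\|^2+c\mu^2\|\chi_1\psi\|^2\le h^2\|\chi_1'\psi\|^2\le Ch^2\mu^{-2}\|[\varphi]\|^2.
\end{equation*}
So the first line has norm at most $Ch^2\mu^{-2}\|[\varphi]\|$, and $\|(H_0-z)\varphi\|\le C\eta\|[\varphi]\|$.

Finally, pair $(H_0-z)\varphi$ with $\rho^{-2}\varphi$ and integrate by parts. Since $\eta/\mu^2$ and $h/\mu^2$ are bounded, this gives $\|p\varphi/\rho\|^2\le C\|[\varphi]\|\,\|\varphi\|$. Thus $\|[\varphi]\|\le C\|\varphi\|$, and the spectral theorem for $H_0$ completes the proof.
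\end{proof}

\begin{remark}
If $E$ is bounded and $\mu(E)\ge c$, the proposition allows $r=\ep=Ch^2$ in the proof of \eqref{rough1}. As $A$ is H\"older continuous of order $\frac12$, we get $N(E)=\NB(E)+O(h^{-\kappa})$ for every $\kappa>0$. This complements Theorem \ref{thm:A} at very degenerate critical values, where the levels are much closer together than $h/L$.
\end{remark}

\subsection{Harmonic wells}
Fix an energy $E$ and let $q(\psi)=\int(h^2|\psi'|^2-Q|\psi|^2)dx$. For a well $J\ne\ES^1$ put $\alpha_J=(2I_J/\pi)^{1/2}$. The form
\begin{equation*}
q_J(\varphi)=\int_\R\big(h^2|\varphi'|^2+(\zeta^2-\alpha_J^2)|\varphi|^2\big)d\zeta
\end{equation*}
has exactly $n_J$ nonpositive eigenvalues.

\begin{definition}\label{def:harmonic}
A well $J=(x_-,x_+)$ is {\it $\eta$-harmonic} if there are an interval $J^+=[x_--l_-,x_++l_+]$ and a smooth function $\zeta$ on it, with $\zeta'>0$, such that:
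\begin{itemize}
\item[(a)] $|\zeta'^2(\alpha_J^2-\zeta^2)-Q|+h^2|\{\zeta,x\}|+h^2l_\pm^{-2}\le\eta$ on $J^+$;
\item[(b)] $Q'\ne0$ on the two {\it collars} making up $J^+\setminus J$;
\item[(c)] $\pm\zeta>\alpha_J$ and $\zeta'^2(\zeta^2-\alpha_J^2)\ge10h^2l_\pm^{-2}$ on the outer half of the collar at $x_\pm$.
\end{itemize}
\end{definition}

By (b), $Q\le0$ on the collars, and $Q'$ has opposite signs on left and right collars. So the intervals $J^+$ of different wells are disjoint. By (a) there are finitely many.

\begin{lemma}\label{lem:local}
Suppose that all wells are $\eta$-harmonic, except for $m'$ wells which together carry $n'$ Dirichlet eigenvalues $\le E$ (a well $J=\ES^1$ being cut at one point). Let $n=n'+\sum n_J$, the sum being over the harmonic wells. Then
\begin{equation*}
N_0(E-C\eta)-2m'\le n\le N_0(E+C\eta).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\phi_J$ vanish on $J$ and on the inner halves of its collars, grow linearly to $\pi/2$ across the outer halves, and equal $\pi/2$ elsewhere. Thus $\phi_J'^2\le10l_\pm^{-2}$. Put $\chi_J=\cos\phi_J$ and $\chi_0=(1-\sum\chi_J^2)^{1/2}$. The IMS localization formula gives
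\begin{equation*}
q(\psi)\ge q(\chi_0\psi)+\sum q(\chi_J\psi)-C\eta\|\psi\|^2.
\end{equation*}
By \eqref{Liouville} and (a), $q(\chi_J\psi)\ge-\eta\|\chi_J\psi\|^2$ under $n_J$ linear conditions on $\psi$. On the support of $\chi_0$ we have $Q\le0$ outside the exceptional wells, so $q(\chi_0\psi)\ge0$ under $n'+2m'$ conditions. The min-max principle gives the first inequality.

Conversely, let $\varphi\ne0$ belong to the span of the first $n_J$ eigenfunctions of $q_J$. Regard $\phi_J$ as a function of $\zeta\in\R$, equal to $\pi/2$ outside $\zeta(J^+)$. Then
\begin{equation*}
0\ge q_J(\varphi)=q_J(\varphi\cos\phi_J)+q_J(\varphi\sin\phi_J)-h^2\int(\partial_\zeta\phi_J)^2|\varphi|^2d\zeta.
\end{equation*}
By (c), $q_J(\varphi\sin\phi_J)\ge h^2\int(\partial_\zeta\phi_J)^2|\varphi\sin\phi_J|^2d\zeta$. Hence \eqref{Liouville} and (a) show that $\psi=\zeta'^{-1/2}\chi_J\,\varphi\circ\zeta$ satisfies $q(\psi)\le C\eta\|\psi\|^2$. Also $\psi\ne0$, since $\varphi$ is analytic. Together with the Dirichlet eigenfunctions of the exceptional wells, these functions give an $n$-dimensional trial space.
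\end{proof}

Put $\ell=(|Q|+Q'^2)^{1/2}$, and let $s_\pm=|Q'(x_\pm)|$ be the slopes at the ends of a well. Since $Q''$ is bounded, Taylor's formula gives the following alternative. For every small $c_0>0$ there is $c>0$ such that each point $x$ of a well is of one of two kinds:
\begin{itemize}
\item[$1^\circ$.] $|x-x_\pm|\le c_0s_\pm$ for an endpoint $x_\pm$ of the well. Then $\ell(x)\asymp s_\pm$ and $Q(x)\asymp s_\pm|x-x_\pm|$.
\item[$2^\circ$.] $Q\asymp\ell(x)^2$ on the interval with center $x$ and length $c\ell(x)$.
\end{itemize}
Indeed, if $Q(x)/\ell(x)^2$ is small enough, then $Q$ decreases to zero within the distance $4Q(x)/\ell(x)$ from $x$.

\begin{lemma}\label{lem:regular}
Suppose that $\ell^2\ge d$ on the closure of a well $J$, with $d/h$ sufficiently large. If $J\ne\ES^1$, then $J$ is $Ch^2/d$-harmonic. If $J=\ES^1$, then $N_0(E-Ch^2/d)\le\NB(E)\le N_0(E+Ch^2/d)$.
\end{lemma}

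\begin{proof}
Let $S'=\sqrt Q$. At points of kind $2^\circ$ we have $\{S,x\}=Q''/2Q-5Q'^2/8Q^2=O(\ell^{-2})$. If $J=\ES^1$, all points are of this kind. Then \eqref{Liouville} with $\zeta=S$ compares $q$ with the form $\int(h^2|\varphi'|^2-|\varphi|^2)$ on a circle of length $I_J$, which has $n_J$ nonpositive eigenvalues. This proves the second statement.

Otherwise take $l_\pm=c_0s_\pm$ and $S(x_-)=0$. Let $X=(3S/2)^{2/3}$, continued to the left collar as the increasing solution of $XX'^2=Q$. Let $Z$ be the smooth increasing solution of $Z'(X)^2(1-Z(X)^2)=X$ on $(-\infty,(3\pi/4)^{2/3})$ with $Z(0)=-1$. Then
\begin{equation*}
\zeta=\alpha_JZ(\alpha_J^{-4/3}X)
\end{equation*}
satisfies $\zeta'^2(\alpha_J^2-\zeta^2)=Q$. By the choice of $\alpha_J$, it agrees on $J$ with the function constructed in the same way from $x_+$. So $\zeta$ is defined on $J^+$. Conditions (b) and (c) hold because $s_\pm^2/h\ge d/h$ is large.

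By symmetry it suffices to estimate $\{\zeta,x\}$ on the left collar and where $S\le I_J/2$. We have $\alpha_J\ge cs_-$ with $c$ independent of $c_0$. So $\alpha_J^{-4/3}X$ stays in a fixed compact subset of the domain of $Z$, and the chain rule gives
\begin{equation*}
\{\zeta,x\}=O(\alpha_J^{-8/3}X'^2)+\{X,x\}.
\end{equation*}
For $x=x_-+s_-y$ with $|y|\le c_0$, write $Q=s_-^2yf(y)$. Then $\frac12\le f\le2$, the derivatives of $f$ are uniformly bounded, and
\begin{equation*}
X=s_-^{4/3}y\Big(\tfrac32\int_0^1\sqrt{vf(vy)}\,dv\Big)^{2/3}.
\end{equation*}
Both terms are therefore $O(s_-^{-2})$. The remaining points are of kind $2^\circ$ if $c_0$ is small, and there $c\ell^2\le S\le C\alpha_J^2$. Hence $\{\zeta,x\}=O(Q/S^2)+\{S,x\}=O(\ell^{-2})$.
\end{proof}

\begin{proof}[Proof of \eqref{regular}]
Fix $d$ and consider energies at distance at least $d/2$ from $\mathcal C$. For these, $\ell$ is bounded below, while $A'$ and the number of wells are bounded above. Also $\mu^2\ge d/2$, since $-V_1^2\in\mathcal C$. Let $\eta=C_dh^2$ with $C_d$ large. Lemmas \ref{lem:local} and \ref{lem:regular} give
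\begin{equation*}
N_0(E-\eta)\le\NB(E)\le N_0(E+\eta).
\end{equation*}
So an interval of length $K\eta$, $K\ge1$, contains at most $n_0+CK\eta h^{-1}\sup A'$ eigenvalues of $H_0$, where $n_0$ depends only on the bound for the number of wells. Take $K=10(n_0+2)$. The second term is less than $1$ for small $h$, so the interval contains a point at distance more than $\eta$ from $\spec H_0$. At such a point $N=N_0=\NB$, by Proposition \ref{prop:compare}.

Choose such points $E'<E_k<E''$ within $2K\eta$ of $E_k$. By Remark \ref{rem:levels}, $N(E')<k\le N(E'')$, that is, $E'<\re z_k\le E''$. Proposition \ref{prop:compare} also gives $|\im z_k|\le\eta$. This proves \eqref{regular} for $h<h_0(d)$.

If $V^2$ is a Morse function, then $\ell^2\ge cd$, $A'\le C\log(2/d)$, and the number of wells is bounded independently of $d$. The argument then works with $\eta=Ch^2/d$, provided that $d\ge C'hL$ with $C'$ large.

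The remaining cases follow from \eqref{main}, whose proof below uses only the case $d=1$ above. This is clear for $h\ge h_0(d)$. In the Morse case with $d\le C'hL$, we may assume $d=\dist(E_k,\mathcal C)$. Then either $|E_k|\ge h$, or $0\in\mathcal C$ and $d\le h$. In both situations $\ep_h(E_k)\le Ch^2/d$.
\end{proof}

\subsection{Sparse windows}
Given a window $(E,\ep)$, a {\it top} is a critical point $b$ of $W$ with
\begin{equation*}
-W''(b)\ge\tfrac12h^{2\delta},\qquad|W(b)-E|\le h^{1-4\delta}.
\end{equation*}
Different tops are at least $ch^{2\delta}$ apart, so the intervals $U_b=[b+h^{2/5},b+h^{1/5}]$ are disjoint. On $U_b$ we have $0<Q_{E'}\le C(x-b)^2$ for $|E'-E|\le h$. For such energies $E'\le E''$ it follows that
\begin{equation}\label{gain}
\int_{U_b}\big(Q_{E''}^{1/2}-Q_{E'}^{1/2}\big)dx\ge cL(E''-E').
\end{equation}
This is the source of the logarithm in \eqref{main}.

\begin{proposition}\label{prop:sparse}
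Let $(E,\ep)$ be a sparse window with $m$ tops, and let $E\le E'\le E''\le E+3\ep$. Then
\begin{gather}
N_0(E'-Ch^{1+\delta})-Cm\le\NB(E')\le N_0(E'+Ch^{1+\delta})+Cm,\label{sparse1}\\
\NB(E'')-\NB(E')\ge m\big(cL(E''-E')/h-3\big).\label{sparse2}
\end{gather}
\end{proposition}

\begin{proof}
Let $Q=Q_{E'}$. Call $x_0$ {\it singular} if $Q(x_0)\ge0$ and $\ell(x_0)^2<h^{1-\delta}$. We claim that then $|Q''(x_0)|\ge h^{2\delta}$. If not, we have $|Q''|\le\omega^2=Ch^{2\delta}$ within the distance $h^{2\delta}$ from $x_0$. Put
\begin{equation*}
\hat Q=Q_{E+4\ep},\qquad l=\max\big(\hat Q(x_0)^{1/2}/\omega,\ |Q'(x_0)|/\omega^2\big)\le h^{2\delta}.
\end{equation*}
Consider the interval of length $l$ starting at $x_0$ on which $Q'(x_0)(x-x_0)\ge0$. Since $\hat Q(x_0)\ge\ep$, Taylor's formula gives $0<\hat Q<\hat Q+\ep\le4\omega^2l^2$ there. The integral in \eqref{period} at the energy $E+4\ep$ is then at least $1/2\omega=ch^{-\delta}$, a contradiction.

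It follows that within $2h^{1/2-5\delta/2}$ of a singular point there is a critical point $b$ with $|Q''(b)|\ge\frac12h^{2\delta}$ and $|Q(b)|\le Ch^{1-3\delta}$. We divide the wells into three classes.

\smallskip
{\it Wells whose closure has no singular point.} Here Lemma \ref{lem:regular} applies with $d=h^{1-\delta}$. If the well is $\ES^1$, this already proves \eqref{sparse1}.

\smallskip
{\it Wells with a singular point for which $Q''(b)=-2\omega^2<0$.} Such a well is an interval around $b$ of length $O(h^{1/2-5\delta/2})$. Take $l_\pm=h^{2/5}$ and $\zeta=\sqrt\omega(x-b)$. On $J^+$ we have
\begin{equation*}
Q=Q(b)-\omega^2(x-b)^2+O(h^{6/5}),
\end{equation*}
and comparison of the actions gives $\omega\alpha_J^2=Q(b)+O(h^{6/5})$. So the well is $Ch^{6/5}$-harmonic.

\smallskip
{\it The remaining wells.} Their singular points all lie in the intervals $|x-b|<h^{2/5}$ around tops. On these $Q$ is convex, so there are at most $2m$ such wells. We claim that their total number of Dirichlet eigenvalues $\le E'$ is $\sum I_J/\pi h+O(m)$. We cut them at $O(m)$ points, which changes this number by $O(m)$. Some pieces will be {\it short}, meaning that their length times $\max\sqrt Q$ is $O(h)$. A short piece contributes $O(1)$ both to the count and to $\sum I_J/h$. By \eqref{LGcount}, it suffices to arrange that $\mathcal E=O(m)$ on the union of the other pieces.

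Near a top $b$ put $\omega^2=Q''(b)$ and $q_0=\max(0,-Q(b))$, and define $q_1>0$ by $q_1^3=h^2\omega^2(q_0+q_1)$. On each half of the interval $|x-b|\le h^{2/5}$, the function $Q$ is monotone and $Q'^2\asymp\omega^2(Q-Q(b))$. The piece where $0<Q\le q_1$ has length at most $Cq_1\omega^{-1}(q_0+q_1)^{-1/2}=Chq_1^{-1/2}$, so it is short. On the piece where $Q\ge q_1$,
\begin{equation*}
h\int Q'^2Q^{-5/2}dx\le Ch\omega\int_{q_1}^\infty(Q+q_0)^{1/2}Q^{-5/2}dQ\le C.
\end{equation*}
There $Q''>0$ and $h|Q'|Q^{-3/2}\le C$, so an integration by parts bounds the other term of \eqref{LG} as well.

Outside these intervals $\ell^2\ge h^{1-\delta}$, and the integrand of $\mathcal E$ is $O(h\ell^2Q^{-5/2})$. By \eqref{period}, all points of kind $2^\circ$ together contribute at most $Ch^\delta\int Q^{-1/2}dx=O(h^{\delta/5})$. Among the points of kind $1^\circ$ near an endpoint $x_\pm$, we cut off the short piece $|x-x_\pm|\le(h^2/s_\pm)^{1/3}$. The others contribute at most
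\begin{equation*}
Chs_\pm^{-1/2}\int_{(h^2/s_\pm)^{1/3}}^\infty y^{-5/2}dy\le C.
\end{equation*}
This proves the claim. Lemma \ref{lem:local}, with $\eta=Ch^{1+\delta}$, now gives \eqref{sparse1}.

\smallskip
To prove \eqref{sparse2}, let $J$ be a well at the energy $E''$. Suppose that it contains $j$ wells $J'$ of the energy $E'$, and $m_J$ of the intervals $U_b$. Each gap in $J$ between consecutive wells $J'$ (cyclically, if $J=\ES^1$) contains a local maximum $b$ of $W$ with $E'\le W(b)<E''$. This point is singular at the energy $E''$, so it is a top, and $U_b\subset J$. Thus $j\le m_J+1$.

If $m_J\ge1$, then \eqref{gain} gives
\begin{equation*}
n_J-\sum n_{J'}\ge\frac{I_J-\sum I_{J'}}{\pi h}-j-1\ge m_J\big(cL(E''-E')/h-3\big).
\end{equation*}
If $m_J=0$, then either $j=0$, or $j=1$ and $J,J'$ are both arcs or both the circle. So $n_J\ge\sum n_{J'}$. Summing over $J$ gives \eqref{sparse2}.
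\end{proof}

\begin{proposition}\label{prop:away}
There is a constant $K_0$ such that a sparse window with $\mu(E)^2\ge h^{1-\delta}$ is matched if $\ep\ge K_0\ep_h(E)$, or if it has no tops.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dense} and \eqref{rough0}, $H_0$ has $O(h^{-3\delta/5})$ eigenvalues in $(E,E+3\ep]$. So some $E'\in[E+\ep,E+2\ep]$ has distance at least $ch^{1+4\delta/5}$ from $\spec H_0$. By Proposition \ref{prop:compare} and \eqref{sparse1},
\begin{equation*}
N(E')=N_0(E')=\NB(E')+O(m).
\end{equation*}
If $m=0$, or if $L\ep/h$ is large enough, then \eqref{sparse2} yields $\NB(E)\le N(E')\le\NB(E+3\ep)$. This implies \eqref{matched}.
\end{proof}

\section{Eigenvalues near the origin}\label{sec:near}

\subsection{The transition matrices}
Let $\im z\ge0$, $|z|\le h^{1-6\delta}$ and $\lambda=\sqrt z$. We describe solutions of \eqref{system} by $\tilde w=w$ where $V>0$, and by $\tilde w=\Omega^{-1}w$ where $V<0$. A zero $a$ of $V$ is called {\it steep} if $|V'(a)|\ge h^\delta$. The intervals $B_a=[a-h^{2/5},a+h^{2/5}]$ around steep zeros are disjoint. Let $\Theta_-$ and $\Theta_+$ be the integrals of $\xi/h$ over the left and right halves of $B_a$, and let $\Theta_a=\Theta_-+\Theta_+$.

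\begin{theorem}\label{thm:LZ}
Let $\Pi=\diag(0,1)$. Uniformly for steep zeros $a$, the transition matrix $T_a$ for $\tilde w$ across $B_a$ satisfies
\begin{align}
T_a&=e^{i\Theta_+\sigma_3}G_ae^{i\Theta_-\sigma_3}+O(h^{1/20}e^{\im\Theta_a})\label{LZ1}\\
&=e^{-i\Theta_a}\big(\gamma_a\Pi+O(h^{1/20}+e^{-cL\im z/h})\big).\label{LZ2}
\end{align}
Moreover, $\im\Theta_a\ge cL\im z/h-1$.
\end{theorem}

The proof is given in Section \ref{sec:LZ}. By Stirling's formula and the behavior of $\Gamma$ at $0$, we have $|\gamma_a|\asymp\min(1,|s|^{1/2})$ for $\re s\ge0$, and $\gamma_a$ has a bounded continuous argument for $s\ne0$. In particular $\|T_a\|\le Ce^{\im\Theta_a}$.

If $\im z\ge\ep_h(\re z)$, then $|\gamma_a|\ge ce^{-\Lambda(\re z)/2}$. Since $\log2\le\Lambda\le\log(2+L)$, we can fix $K\ge1$ such that $\im z\ge K\ep_h(\re z)$ implies
\begin{equation}\label{dominant}
T_a=e^{-i\Theta_a}\gamma_a(\Pi+X_a),\quad\|X_a\|\le\tfrac1{20},\quad|e^{-i\Theta_a}\gamma_a|\ge20,\quad|\log\gamma_a|\le C\Lambda(\re z).
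\end{equation}

On an arc where $|V|\ge ch^{2/5+\delta}$, the matrix $R$ is within $O(h^{1/10-4\delta})$ of $1$ or of $\Omega$, according to the sign of $V$. By Lemma \ref{lem:adiabatic}, the transition matrix for $\tilde w$ across such an arc is
\begin{equation}\label{arc}
e^{i\Theta\sigma_3}+O(h^{1/20}e^{\im\Theta}),\qquad\Theta=\frac1h\int\xi\,dx.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For small $h$ all zeros are steep, and \eqref{arc} applies between the intervals $B_a$. Multiply the $2m$ matrices \eqref{LZ1} and \eqref{arc} around the circle. Each has norm $O(e^{\im\Theta})$ for its own phase $\Theta$, and the phases add up to $I/h$. Hence $\Delta_1(z)$ equals the left side of \eqref{origin} with $r=O(h^{1/20})$. This identity also shows that $r$ is holomorphic.
\end{proof}

\subsection{The imaginary parts}
In the next result the zeros of $V$ are arbitrary.

\begin{proposition}\label{prop:strip}
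We have $|\im z_k|\le K\ep_h(\re z_k)$ for all $k$. If $|\re z_k|\ge h^{1-\delta}$, or if $V$ has no simple zero, then $|\im z_k|\le Ch^{1+\delta}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:compare} and symmetry, we may assume that $z=z_k$ satisfies $|z|\le2h^{1-\delta}$ and $\im z>3h^{1+\delta}$. Let $w$ be a nonzero periodic solution of \eqref{system}, and put
\begin{equation*}
\rho_1=h^{9/20},\qquad f=(V^2+\rho_1^2)^{-1/2},\qquad\mathcal F=f\,w^*(V\sigma_3+(\re\lambda)\sigma_1)w.
\end{equation*}
Differentiation gives
\begin{equation}\label{flux}
h\mathcal F'=-(\im z)f|w|^2+h(fV)'\,w^*\sigma_3w+h(\re\lambda)f'\,w^*\sigma_1w.
\end{equation}
Here $|\lambda f'|\le C|\lambda|f/\rho_1\le h^\delta f$. Also $|(fV)'|=|V'|\rho_1^2f^3\le2h^\delta f$, unless $|V'|\ge2h^\delta$ and $|V|\le C\rho_1h^{-\delta/2}$. In that case there is a steep zero within the distance $C\rho_1h^{-3\delta/2}<h^{2/5}$. Thus $\mathcal F$ is strictly decreasing outside the intervals $B_a$. Since $\mathcal F$ is periodic, a steep zero must exist, which proves the second statement.

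Suppose now that $\im z\ge K\ep_h(\re z)$. Let $\tilde w^-$ and $\tilde w^+$ be the values of $\tilde w$ at the left and right ends of $B_a$. Since $T=T_a$ has determinant $1$,
\begin{equation*}
\tilde w_2^-=(\tilde w_2^+-T_{21}\tilde w_1^-)/T_{22},\qquad\tilde w_1^+=(\tilde w_1^-+T_{12}\tilde w_2^+)/T_{22}.
\end{equation*}
By \eqref{dominant}, both have modulus at most $(|\tilde w_1^-|+|\tilde w_2^+|)/19$. At the ends of $B_a$ we have $\rho_1+|\lambda|=o(|V|)$, so $\mathcal F=|\tilde w_1|^2-|\tilde w_2|^2+o(|\tilde w|^2)$ there. It follows that $\mathcal F$ is smaller at the right end of each $B_a$ than at the left end. This contradicts periodicity.
\end{proof}

\subsection{The real parts}

\begin{proposition}\label{prop:near}
Let $(E,\ep)$ be a sparse window with $\mu(E)^2\le h^{1-\delta}$. Then $V$ has a simple zero. If $K_0$ is large enough and $\ep\ge K_0\ep_h(E)$, the window is matched.
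\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{steep}
|V|+V'^2\ge h^{2\delta}\quad\text{on }\ES^1.
\end{equation}
Suppose that this fails at $x_0$. The component of $\{|V|\le2h^{2\delta}\}$ containing $x_0$ is a proper arc, and by Taylor's formula its length is at least $ch^\delta$. Interpolating between the bounds for $V$ and $V''$ gives $|V'|\le Ch^\delta$ on it. So the set where $h^{2\delta}\le|V|\le2h^{2\delta}$ has measure at least $ch^\delta$. It contributes at least $ch^{-\delta}$ to \eqref{period}, a contradiction.

At a minimum point of $|V|$, \eqref{steep} and $V_1^2\le h^{1-\delta}$ force $V'\ne0$, and hence $V=0$. Thus $V$ has $m\ge1$ zeros, all steep. By \eqref{steep}, $|V|\ge\frac14h^{2/5+\delta}$ outside the intervals $B_a$. For energies within $h$ of $E$ there are therefore at most $m$ wells. Since each zero is a top, \eqref{gain} applies. For such energies $E'\le E''$ we obtain
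\begin{equation}\label{slack}
\Big|\NB(E')-\frac{A(E')}{\pi h}\Big|\le m,\qquad A(E'')-A(E')\ge cmL(E''-E').
\end{equation}

We now check the hypotheses of Lemma \ref{lem:count} with $r=2K\ep_h(E)$ and $M=Cm\Lambda(E)$. Multiply each $T_a$ by the matrix \eqref{arc} of the following arc. The monodromy matrix for $\tilde w$ is the product of the resulting $m$ factors, and their phases $\Theta_j$ add up to $I/h$. Each factor has norm at most $Ce^{\im\Theta_j}$, so $u\le Cm$ on the half disc $|z|\le h^{1-6\delta}$.

Let $|\re z-E|\le2r$ and $r\le\im z\le2h^{1-\delta}$. By \eqref{slow} and \eqref{dominant}, the factors have the form
\begin{equation*}
e^{-i\Theta_j}\gamma_j(\Pi+X_j),\qquad\|X_j\|\le\tfrac1{10},\quad|e^{-i\Theta_j}\gamma_j|\ge20.
\end{equation*}
Each of them, acting on the ratio $\tilde w_1/\tilde w_2$, maps the closed unit disc into the disc of radius $\frac12$. Their composition has a unique fixed point in the disc, depending continuously on $z$. The corresponding Floquet multiplier is
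\begin{equation*}
\varrho=e^{-iI/h}\prod_{j=1}^m\gamma_j(1+e_j),\qquad|e_j|\le\tfrac15,
\end{equation*}
with continuous $e_j$. In particular $|\varrho|\ge2$. Since $F_1=\varrho(1-\varrho^{-1})^2$, the function $F_1e^{iI/h}$ has no zeros in this region and has a continuous logarithm of size $O(m\Lambda(E))$. By \eqref{far}, $g=o(1)$ on the upper side of the region. Hence $g=O(m\Lambda(E))$ throughout, as required.

Apply Lemma \ref{lem:count} with both of its lengths equal to $r$. Do the same at $E+\ep$, where the corresponding length is at most $2r$ by \eqref{slow}. This gives
\begin{equation*}
N(E)\le\frac{A(E+r)}{\pi h}+Cm\Lambda(E),\qquad N(E+\ep)\ge\frac{A(E+\ep-2r)}{\pi h}-Cm\Lambda(E).
\end{equation*}
Since $L(\ep-2r)/h\ge(K_0-4K)\Lambda(E)$, \eqref{slack} shows that $N(E)\le\NB(E+\ep)$ and $\NB(E)\le N(E+\ep)$ for large $K_0$.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{thm:A}]
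It remains to prove \eqref{main} and \eqref{power}. For $E_k\ge1$ they follow from \eqref{regular} with $d=1$, so let $E_k\le1$.

Suppose that $(E,\ep)$ is a matched window whenever $|E-E_k|\le7\ep$. There are $E\ge E_k$ arbitrarily close to $E_k$ with $\NB(E)\ge k$, so the first inequality in \eqref{matched} gives $\re z_k\le E_k+6\ep$. The second one, at $E=E_k-7\ep$, gives $N(E_k-7\ep)<k$. Hence $|\re z_k-E_k|\le7\ep$.

By \eqref{slow}, Lemma \ref{lem:dense} and Propositions \ref{prop:away} and \ref{prop:near}, this applies with $\ep=2K_0\ep_h(E_k)$. Together with Proposition \ref{prop:strip} and \eqref{slow}, it proves \eqref{main}.

Now let $\dist(E_k,\mathcal C_+)\ge h^{1-5\delta}$ and $\ep=h^{1+\delta/5}$. The windows in question have no tops. Moreover, either $|E_k|\ge h^{1-5\delta}$, or $0\notin\mathcal C_+$ and $V$ has no simple zero. So the situation of Proposition \ref{prop:near} does not occur, and the windows are again matched. The second part of Proposition \ref{prop:strip} completes the proof of \eqref{power}.
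\end{proof}

\section{Optimality of the estimates}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Let $|\re z|\le c_1h$ and $0\le\im z\le c_2\ep_h(\re z)$, with $c_1,c_2$ small. Then $\Lambda=\Lambda(\re z)$ is large, and $|z|\le C\Lambda e^{-\Lambda}h\le h$. Splitting the integral at $V^2=2h$ gives $\im I\le C(h+L\im z)$, so $e^{\im I/h}\le Ce^{\Lambda/4}$. By \eqref{G}, $G_a=\sgn V'(a)\,\Omega+O(|z/h|^{1/2})$, and the signs alternate. As $\Delta_1$ is the left side of \eqref{origin}, we get
\begin{equation*}
\Delta_1(z)=2\cos\Big(\frac1h\int\sgn(V)(V^2+z)^{1/2}dx\Big)+O(\Lambda^{1/2}e^{-\Lambda/4})+o(1).
\end{equation*}
The integral equals $\int V\,dx+O(|z|)$. To see this, use $v=V$ as a variable near each zero. The function $\sgn(v)((v^2+z)^{1/2}-|v|)$ is odd and bounded by $|z/v|$, while the Jacobian is a constant plus $O(v)$.

It follows that $\re\Delta_1(z)\le1$ if $c_1$ is small, so $z$ is not one of the $z_k$. If $|E_k|\le c_1h/2$, then \eqref{main} and \eqref{slow} now give $|z_k-E_k|\ge|\im z_k|\ge\frac12c_2\ep_h(E_k)$.

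The first inequality in \eqref{slack} holds here in a fixed neighborhood of $0$, and the second holds on $[-h,h]$. With Remark \ref{rem:levels} they give $\NB(E+Ch/L)>\max_{E'\le E}\NB(E')$ for $|E|\le h/2$. So $[E,E+Ch/L]$ contains a level.

\smallskip
(ii) Let $b$ be the minimum point. In a fixed interval to the left of $-V_1^2$ there is just one well. By Remark \ref{rem:levels}, the two largest solutions of \eqref{BS} in this interval are levels $E_k,E_{k+1}$. Their actions differ by $\pi h$, and by \eqref{gain} they lie within $Ch/L$ of $-V_1^2$. Suppose that both errors are $o(h/L)$ along a sequence $h\to0$. By Proposition \ref{prop:compare} there are real $e=E_k+o(h/L)$ and $e'=E_{k+1}+o(h/L)$ with $\Delta_0(e)=\Delta_0(e')=2$.

Cut the circle at $b\pm Y\sqrt h$, with $Y$ large and fixed, and use the variables $(\varphi,\varphi')$ introduced before \eqref{LG}. On the outer arc $\mathcal E=O(Y^{-2})$, so the transition matrices at $e$ and $e'$ are rotations up to $O(Y^{-2})$. Their angles differ by $\pi+o(1)$. Indeed, over our range of energies the outer action has derivative $O(L)$, and the inner action varies by $o(h)$.

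On the inner arc put $x=b+\sqrt hy$. For both energies the equation tends to $\psi_{yy}+\frac12|W''(b)|y^2\psi=0$. So the two transition matrices have the same limit, which by \eqref{LG} is bounded uniformly in $Y$. Therefore $\Delta_0(e)+\Delta_0(e')=O(Y^{-2})+o(1)$, a contradiction.

\smallskip
(iii) By \eqref{regular}, $z_k=E_k+O(h^2)$. For $z=z_k$ we diagonalize the coefficient matrix in \eqref{diag} twice more, by periodic matrices $1+O(h)$ and $1+O(h^2)$. The result is
\begin{equation*}
hD_x\hat w=(\hat\xi\sigma_3+O(h^3))\hat w,\qquad\hat\xi=\xi+h^2\theta'^2/8\xi.
\end{equation*}
Since $\im\hat\xi=O(h^2)$, conjugation by a periodic diagonal matrix, bounded together with its inverse, replaces $\hat\xi$ by its mean value. The unperturbed operator is then normal, so a periodic solution can exist only if $\int\hat\xi\,dx\in2\pi h\Z+O(h^3)$. As $I(E_k)\in2\pi h\Z$, this means that
\begin{equation*}
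I'(E_k)(z_k-E_k)=-\frac{h^2E_k}8\int_{\ES^1}\frac{V'^2}{(V^2+E_k)^{5/2}}\,dx+O(h^3).
\end{equation*}
The integral is bounded below for $1\le E_k\le2$.
\end{proof}

\section{Structure of the transition matrix at a steep zero}\label{sec:LZ}

It remains to prove Theorem \ref{thm:LZ}. The substitution $w\mapsto\sigma_1w$ changes the sign of $V$. Since $\Omega^{-1}\sigma_1=\sigma_3$, it conjugates $T_a$ by $\sigma_3$, which changes the sign of $\tau_a$ in \eqref{LZ1}. We may therefore assume that $v=V'(a)>0$ and, by continuity, that $z\ne0$. Put
\begin{equation*}
x=a+y\sqrt{h/v},\qquad\nu=\lambda/\sqrt{hv},\qquad Y=h^{2/5}\sqrt{v/h}.
\end{equation*}
Then $s=-i\nu^2/2$, $|\nu|\le h^{-7\delta/2}$ and $Y\ge h^{-1/10+\delta/2}$. On $B_a$, the system \eqref{system} becomes
\begin{equation}\label{scaled}
D_yw=\big((y+e(y))\sigma_3+\nu\sigma_1\big)w,\qquad\int_{-Y}^Y|e|\,dy\le Ch^{1/5}.
\end{equation}
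Let $\xi_0=(y^2+\nu^2)^{1/2}$ and $\Theta_0=\int_{-Y}^Y\xi_0\,dy$. Both $\xi$ and $(v^2(x-a)^2+z)^{1/2}$ lie in the first quadrant, so their difference is at most $C|x-a|^3|v^2(x-a)^2+z|^{-1/2}$. Integration in the variable $(x-a)^2$ gives
\begin{equation}\label{phases}
\Theta_\pm=\tfrac12\Theta_0+O(h^{1/5-\delta}).
\end{equation}
Next, $\im\xi_0\ge(-\re\nu^2-y^2)^{1/2}$ where the radicand is positive, and $\im\xi_0\ge c\im\nu^2/|y|$ for $|y|\ge2|\nu|+1$. Since $\tau=\tau_a=e^{-\pi\nu^2/2}$, it follows that
\begin{equation}\label{tau}
\max(1,|\tau|)\le\exp\big(\im\Theta_0-cL\im z/h\big).
\end{equation}
Also $|(1-\tau^2)/\gamma_a|\le C\max(1,|\tau|)^2$. With \eqref{phases} and \eqref{tau}, this proves the last assertion of the theorem and shows that \eqref{LZ1} implies \eqref{LZ2}. It also shows that
\begin{equation*}
T_0=e^{i\Theta_0\sigma_3/2}G_ae^{i\Theta_0\sigma_3/2}=O(e^{\im\Theta_0}).
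\end{equation*}
Let $U_0(y,y')$ be the transition matrix from $y'$ to $y$ of the model system, that is, of \eqref{scaled} with $e=0$.

\begin{lemma}\label{lem:apriori}
There is an absolute constant $C_0$ such that
\begin{equation*}
\|U_0(y,y')\|\le(2+|\nu|)^{C_0}\exp\int_{y'}^y\im\xi_0,\qquad y'\le y.
\end{equation*}
\end{lemma}

\begin{proof}
The set where $\min_\pm|y\pm i\nu|\le(1+|\nu|)^{-1}$ consists of at most two intervals. Since $\big|\partial_y|w|\big|\le|\nu||w|$, solutions grow by a bounded factor on them. Elsewhere we use \eqref{diag} for the model. There $e^{\pm2i\theta}=(y\pm i\nu)/(y\mp i\nu)$ is $O((2+|\nu|)^2)$, and $|\theta'|=|\nu|/|y^2+\nu^2|$ has integral $O(\log(2+|\nu|))$. Gronwall's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:model}
We have $U_0(Y,-Y)\Omega=T_0+O\big((1+|\nu|)^4Y^{-1}e^{\im\Theta_0}\big)$.
\end{lemma}

\begin{proof}
We use the following facts about Weber's functions $D_p$ \cite[Chapter XVI]{WW}:
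\begin{gather}
D_p'(u)+\tfrac12uD_p(u)=pD_{p-1}(u),\qquad D_p'(u)-\tfrac12uD_p(u)=-D_{p+1}(u),\label{recur}\\
D_p(-u)=e^{i\pi p}D_p(u)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{i\pi(p+1)/2}D_{-p-1}(iu),\label{connect}
\end{gather}
and $D_p(u)=u^pe^{-u^2/4}f(u^2/2)$, where $f\to1$ and $f'\to0$ as $u\to\infty$ in $|\arg u|\le\pi/4$ with $p$ fixed.

We need the last fact uniformly in $p$. The function $f(X)$ solves
\begin{equation*}
f''-\Big(1-\frac{p+1/2}X\Big)f'+\frac{p(p-1)}{4X^2}f=0.
\end{equation*}
Let $(1+|p|)/Y$ be small. On the rays $\pm iY^2+[0,\infty)$, the expression in parentheses has real part at least $\frac12$. Integrating from infinity gives $|f'(X)|\le C(1+|p|)^2|X|^{-2}\sup|f|$, with the supremum taken over the ray. A second integration gives $f(\pm iY^2)=1+O((1+|p|)^2Y^{-2})$.

By \eqref{recur}, and since $s^{1/2}=(1-i)\nu/2$, the model has the matrix solution
\begin{equation*}
\Psi(y)=\begin{pmatrix}D_{-s}((1-i)y)&-is^{1/2}D_{s-1}((1+i)y)\\ s^{1/2}D_{-s-1}((1-i)y)&D_s((1+i)y)\end{pmatrix}.
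\end{equation*}
The estimate for $f$ shows that
\begin{equation}\label{PsiY}
\Psi(Y)=e^{i\pi s/4}\big(1+O((1+|\nu|)^4Y^{-1})\big)e^{i\vartheta\sigma_3},\qquad\vartheta=\tfrac12Y^2+\tfrac12\nu^2\log(\sqrt2Y).
\end{equation}
The matrix $\sigma_3\Psi(-y)\sigma_3$ is also a solution, so it equals $\Psi(y)S$ for a constant matrix $S$. We have $\det S=1$ and $(S\sigma_3)^2=1$, whence $S_{22}=S_{11}$. Applying \eqref{connect} to the upper left entry, we obtain
\begin{equation*}
S_{11}=S_{22}=\tau,\qquad S_{21}=-\frac{\sqrt{2\pi}\,e^{-i\pi s/2}}{s^{1/2}\Gamma(s)},\qquad S_{12}=\frac{\tau^2-1}{S_{21}}.
\end{equation*}
Now $U_0(Y,-Y)=\Psi(Y)S(\sigma_3\Psi(Y)\sigma_3)^{-1}$. By \eqref{PsiY}, this equals $e^{i\vartheta\sigma_3}Se^{-i\vartheta\sigma_3}$ up to factors $1+O((1+|\nu|)^4Y^{-1})$ on both sides. Explicit integration gives
\begin{equation*}
\Theta_0=2\vartheta+\tfrac12\nu^2\big(1-\log(\nu^2/2)\big)+O(|\nu|^4Y^{-2}).
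\end{equation*}
Since $\log(\nu^2/2)=\log s+i\pi/2$, we get $S_{21}e^{-2i\vartheta}=-\gamma_ae^{-i\Theta_0}(1+O(|\nu|^4Y^{-2}))$. Up to relative errors of this size in the entries, $e^{i\vartheta\sigma_3}Se^{-i\vartheta\sigma_3}\Omega$ is therefore
\begin{equation*}
\begin{pmatrix}e^{i\Theta_0}(1-\tau^2)/\gamma_a&-\tau\\ \tau&e^{-i\Theta_0}\gamma_a\end{pmatrix}=T_0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{thm:LZ}]
Let $U$ be the transition matrix of \eqref{scaled} from $-Y$ to $Y$, so that $T_a=U\Omega$. Iterating Duhamel's formula and using Lemma \ref{lem:apriori}, we obtain
\begin{equation*}
\|U-U_0(Y,-Y)\|\le C(2+|\nu|)^{2C_0}h^{1/5}e^{\im\Theta_0}.
\end{equation*}
For small $\delta$, this error and the one in Lemma \ref{lem:model} are $O(h^{1/20}e^{\im\Theta_0})$. Together with \eqref{phases}, this proves \eqref{LZ1}.
\end{proof}

\begin{thebibliography}{99}

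\bibitem{BO} G. Biondini and J. Oregero, \emph{Semiclassical dynamics and coherent soliton condensates in self-focusing nonlinear media with periodic initial conditions}, arXiv:2005.12708.

\bibitem{BOT} G. Biondini, J. Oregero and A. Tovbis, \emph{On the spectrum of the periodic focusing Zakharov-Shabat operator}, arXiv:2010.04263.

\bibitem{Bleher} P. M. Bleher, \emph{Semiclassical quantization rules near separatrices}, Comm. Math. Phys. \textbf{165} (1994), 621--640.

\bibitem{CP} Y. Colin de Verdi\`ere and B. Parisse, \emph{Singular Bohr-Sommerfeld rules}, Comm. Math. Phys. \textbf{205} (1999), 459--500.

\bibitem{DMY} J. Dong, P. D. Miller and G. Young, \emph{Rigorous methods for Bohr-Sommerfeld quantization rules}, EMS Surv. Math. Sci. (2026), doi:10.4171/EMSS/114.

\bibitem{FHK} S. Fujii\'e, N. Hatzizisis and S. Kamvissis, \emph{Semiclassical WKB problem for the non-self-adjoint Dirac operator}, arXiv:2603.09204.

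\bibitem{FK} S. Fujii\'e and S. Kamvissis, \emph{Semiclassical WKB problem for the non-self-adjoint Dirac operator with analytic potential}, J. Math. Phys. \textbf{61} (2020), 011510.

\bibitem{FW} S. Fujii\'e and J. Wittsten, \emph{Quantization conditions of eigenvalues for semiclassical Zakharov-Shabat systems on the circle}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 3851--3873.

\bibitem{HK1} N. Hatzizisis and S. Kamvissis, \emph{Semiclassical WKB problem for the non-self-adjoint Dirac operator with a decaying potential}, arXiv:2003.13584.

\bibitem{HK2} N. Hatzizisis and S. Kamvissis, \emph{Semiclassical WKB problem for the non-self-adjoint Dirac operator with a multi-humped decaying potential}, arXiv:2106.07253.

\bibitem{HW} K. Hirota and J. Wittsten, \emph{Complex eigenvalue splitting for the Dirac operator}, Comm. Math. Phys. \textbf{383} (2021), 1527--1558.

\bibitem{Marz} C. M\"arz, \emph{Spectral asymptotics for Hill's equation near the potential maximum}, Asymptotic Anal. \textbf{5} (1992), 221--267.

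\bibitem{Olver} F. W. J. Olver, \emph{Second-order linear differential equations with two turning points}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 137--174.

\bibitem{Sj} J. Sj\"ostrand, \emph{Counting zeros of holomorphic functions of exponential growth}, J. Pseudo-Differ. Oper. Appl. \textbf{1} (2010), 75--100.

\bibitem{VuNgoc} S. V\~u Ng\d{o}c, \emph{WKB for semiclassical operators: How to fly over caustics (and more)}, arXiv:2603.25601.

\bibitem{WZ} T. Watanabe and M. Zerzeri, \emph{Landau-Zener formula in a ``non-adiabatic'' regime for avoided crossings}, arXiv:1909.03933.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Yafaev} D. R. Yafaev, \emph{Passage through a potential barrier and multiple wells}, arXiv:1611.04107.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP \textbf{34} (1972), 62--69.

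\bibitem{Zener} C. Zener, \emph{Non-adiabatic crossing of energy levels}, Proc. Roy. Soc. London Ser. A \textbf{137} (1932), 696--702.

\end{thebibliography}

\end{document}
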